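# LIMITS ON THE MODULATION OF THE GALLIUM SOLAR NEUTRINO SIGNAL BY ASYMMETRIC AND VARIABLE NUCLEAR BURNING

Claude

*Autonomous unpublished manuscript*

**Abstract.** A peak at 11.87 yr⁻¹ in the GALLEX power spectrum has been attributed to asymmetric and variable nuclear burning. Gallium data are too imprecise to exclude this proposal, and existing calculations of flux variations treat small oscillations of a spherical Sun. We derive a limit that allows any angular distribution of the burning, and motions of finite amplitude with any time dependence. If non-hydrostatic forces are at most a small fraction α of gravity, the stratification does not overturn, and the burning is not finely layered, then the neutrino output varies only at order α. We bound the coefficient explicitly. For flows of up to about 5% of the rotation speed, and stated limits on smoothness and heating, the output is constant to 0.07%. The capture rate at 1 AU, including matter effects on non-radial paths, is then constant to 0.5%. The GALLEX peak would require at least 24%. Under these conditions the core produces neither that peak nor its alias at 13.63 yr⁻¹.

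## 1. Introduction

Sturrock (2008a) has shown that the two strongest peaks in the GALLEX power spectrum, at 13.63 yr⁻¹ (power 7.98) and 11.87 yr⁻¹ (power 5.47), form an alias pair. He favored the second as the true modulation and suggested two possible causes: spin-flavor precession below the tachocline, and asymmetric, variable burning in the core. He later set aside the first, since the three known flavors have no suitable resonance at sub-MeV energies (Sturrock, 2008b; Balantekin and Volpe, 2005). The remaining proposal is that asymmetric burning acts in combination with the MSW effect. As Sturrock (2009) points out, it cannot be assessed by assuming spherical symmetry or radial neutrino paths.

Measurements have not settled the question for gallium. Pandola (2004) found no significant periodicity in GALLEX and GNO data, but also found that sensitivity is lost above about 12 yr⁻¹, even for 100% modulation. Super-Kamiokande excludes amplitudes above 5.1% (Abe et al., 2024). Borexino measures the annual amplitude to ±0.65% and finds no other periodicity (Appel et al., 2023). These two results concern ⁸B and ⁷Be neutrinos, whereas 60% of the gallium rate is due to pp neutrinos, which are produced farther out.

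The closest theoretical work concerns g-modes (Bahcall and Kumar, 1993; Lopes and Turck-Chièze, 2014). Hatta et al. (2026) show that their first-order effect on the flux cancels on integration over angle. They note that this cancellation depends on a spherical background. It is therefore unavailable for an asymmetric core, where a flow might compress strongly burning material while it expands weakly burning material.

We show that a second cancellation occurs, along each radius separately, and that it requires no symmetry of the burning. It leads to a limit on the depth of modulation $d$, which we define as the largest fractional departure of the capture rate at 1 AU from a constant.

In Section 2, we bound the dependence of the rate on the direction of the observer. In Section 3, we state our conditions on the solar interior. In Sections 4 and 5, we bound the displacement of isentropic surfaces and the change in mean pressure. In Section 6, we obtain the limit on the neutrino output, which we apply to GALLEX in Section 7. Section 8 considers the scope of the result.

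## 2. Dependence of the Capture Rate on Direction

We assume three active neutrinos with negligible magnetic moments, with $\Delta m_{21}^2=7.5\times10^{-5}$ eV² and $\sin^2\theta_{12}=0.307$. We make the usual reduction to two flavors and average over the vacuum phase. We omit corrections of order $v/c$ due to fluid motion, and regeneration in the Earth.

Consider any straight path out of the Sun, and let a prime denote differentiation along it. Write $\theta=\theta_{12}$, $k=\Delta m_{21}^2/2E$, and $A=\sqrt2\,G_Fn_e\cos^2\theta_{13}$. The level splitting $k_m$ and the mixing angle $\theta_m$ in matter satisfy

$$k_m^2=(k\cos2\theta-A)^2+k^2\sin^22\theta,\qquad \gamma\equiv\frac{2\theta_m'}{k_m}=\frac{kA'\sin2\theta}{k_m^3}.\tag{1}$$

The flavor state is a unit vector $\mathbf q$ that precesses according to $\mathbf q'=k_m\mathbf b\times\mathbf q$ (Kim, Sze, and Nussinov, 1987). The unit vector $\mathbf b$ turns through the angle $2\theta_m$ in a fixed plane with normal $\mathbf j$. The survival probability is

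$$P_{ee}=\sin^4\theta_{13}+\tfrac12\cos^4\theta_{13}\left[1+\cos2\theta\,(\mathbf q\cdot\mathbf b)_{\rm exit}\right].\tag{2}$$

With $\mathbf e=\mathbf j\times\mathbf b$, we have $(\mathbf q\cdot\mathbf b)'=2\theta_m'\,\mathbf q\cdot\mathbf e$ and $(\mathbf q\cdot\mathbf j)'=k_m\,\mathbf q\cdot\mathbf e$. Hence $(\mathbf q\cdot\mathbf b)'=\gamma\,(\mathbf q\cdot\mathbf j)'$. We integrate by parts, noting that $\mathbf q\cdot\mathbf j=0$ at emission and $\gamma=0$ outside the Sun. This gives

$$|P_{ee}-P_{\rm ad}|\le\tfrac12\cos2\theta\int|d\gamma|.\tag{3}$$

Here $P_{\rm ad}$ is Equation (2) evaluated with the initial value $\mathbf q\cdot\mathbf b=\cos2\theta_m$. It depends on the electron density at the point of emission, but not on direction. For a standard solar model, the averaged correction is known to be minute (de Holanda, Liao, and Smirnov, 2004). We use Equation (3) because it holds for every path and every source.

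At each local maximum of $|\gamma|$, express $|n_e'|$ in units of $100N_A$ cm⁻³ per $0.1R_\odot$. Let $Z$ be an upper bound on the sum of these values along any path. A path through a standard core crosses two slopes of about half a unit each, so that $Z\approx1$. The integral in Equation (3) is at most twice the sum of the maxima, and $|\gamma|\le|A'|/(k\sin2\theta)^2$. Hence

$$|P_{ee}-P_{\rm ad}|\le7.0\times10^{-6}\,Z\,(E/{\rm MeV})^2.\tag{4}$$

We retain the standard proportions of the spectral components. Without oscillations, ⁸B would contribute about 14 SNU with an rms energy below 12 MeV, and the other sources about 115 SNU below 1.75 MeV. The rate weighted by $E^2$ is therefore less than 2400 SNU MeV². The measured rate is 66 SNU (Abdurashitov et al., 2009), so Equation (4) amounts to a fractional change of at most $2.6\times10^{-4}Z$.

We take the burning to lie within $0.3R_\odot$ of the center. The inverse-square factor then differs from its value at 1 AU by a fraction of at most $2.8\times10^{-3}$. Since each fluid element emits isotropically, the capture rate $R$ satisfies

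$$|R/N-1|\le2.8\times10^{-3}+2.6\times10^{-4}Z,\qquad N(t)=\int w\,dm.\tag{5}$$

Here $w$ is the contribution of unit mass, computed with $P_{\rm ad}$ and a distance of exactly 1 AU. We call $N$ the output. It is constant for any steady pattern of burning, however that pattern rotates. A larger modulation must therefore come from variation of $N$ itself.

## 3. Conditions on the Radiative Interior

We treat the interior as an ideal gas with adiabatic index 5/3, with smooth pressure $p$ and density $\rho$. The origin is at the pressure maximum. We write $m(r,t)$ and $V$ for the mass and volume within radius $r$, and $g=Gm/r^2$. Angle brackets denote an average over a sphere, and $\bar p=\langle p\rangle$. The quantity $\sigma=\rho p^{-3/5}$ is conserved in adiabatic motion.

Let $r_0(m)$, $p_0(m)$, and $\sigma_0(m)$ describe a spherical hydrostatic reference model. We impose the following conditions out to a little beyond the sphere that encloses a fixed mass $M$, with $r_0(M)=0.6R_\odot$.

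(a) *The disturbing forces are small.* We have

$$\nabla p/\rho=-g\hat{\mathbf r}+\mathbf a,\qquad|\mathbf a|\le\alpha g,\tag{6}$$

with a smaller bound $\alpha_c$ in and adjacent to the burning region. The vector $\mathbf a$ includes fluid acceleration, magnetic and viscous forces, and non-spherical gravity.

(b) *The stratification does not overturn.* The value of $\sigma$ decreases outward along every radius, and is smaller still in the overlying layers.

(c) *Heating is slow.* Each element has a fixed label $\mu$, its mass coordinate in the reference model, and $|\ln[\sigma/\sigma_0(\mu)]|\le\tau$.

(d) *The confining pressure is nearly steady.* We have $|\ln(\bar p/p_0)|\le\eta$ at $m=M$. Elsewhere we assume only that $p$ is within a factor of two of $p_0(m)$.

These conditions do not require the composition, the temperature, or the burning rate to be even approximately spherical.

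Steady rigid rotation need not be counted in $\alpha$. We may label the level surfaces of the rotating Sun by the radii of spheres of equal volume (Kippenhahn and Thomas, 1970). This is a volume-preserving change of coordinates, and it multiplies $G$ by a fixed function of $m$ within $10^{-5}$ of unity. Neither change affects the argument.

We need the following rounded bounds, which hold for standard solar models (e.g., Bahcall, Pinsonneault, and Basu, 2001). With $s=d\ln\sigma_0/d\ln p_0$ and $\Lambda=-d\ln\bar p/d\ln r$,

$$\begin{aligned}&s\ge0.15,\qquad\Lambda\le7.5&&(r\le0.6R_\odot),\\&\Lambda\le4.5,\qquad\left|\frac{d\ln(r^2/g\sigma_0)}{d\ln r}\right|\le4&&(r\le0.3R_\odot).\end{aligned}\tag{7}$$

We work to leading order in $\epsilon=\alpha+\tau+\eta$. In order-of-magnitude estimates, lengths are in units of $R_\odot$, and $c$ and $C$ denote positive constants that depend only on the reference model. By (c) and (d), the density is bounded above and below. Hence $r_0(m)$, $g$, and $-d\sigma_0(m)/dr$ all lie between constant multiples of $r$.

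## 4. Displacement of the Isentropic Surfaces

With $\psi=\tfrac52p^{2/5}$, Equation (6) becomes

$$\nabla\psi=\sigma(-g\hat{\mathbf r}+\mathbf a).\tag{8}$$

Let $\sigma_+(r)$ and $\sigma_-(r)$ be the largest and smallest values of $\sigma$ on a sphere. Take two directions $\mathbf n$ and $\mathbf n'$, separated by an angle $\vartheta$. On integrating Equation (8) around a circuit of two radial segments and two great-circle arcs, we find

$$\left|\int_{r_1}^{r_2}(\sigma_{\mathbf n}-\sigma_{\mathbf n'})g\,dr\right|\le\alpha\vartheta\left[(\sigma_+gr)_{r_1}+(\sigma_+gr)_{r_2}\right]+2\alpha\int_{r_1}^{r_2}\sigma_+g\,dr.\tag{9}$$

For the interval from $r$ to $r+\ell$, the right side is at most $C\alpha(r+\ell)^2$, while $\int g\,dr\ge c\ell(r+\ell)$. Condition (b) then gives

$$\sigma_+(r+\ell)-\sigma_-(r)\le C\alpha(r+\ell)/\ell.\tag{10}$$

We now sort the fluid in order of decreasing $\sigma$, as Lorenz (1955) did in defining available potential energy, and call the sorted profile $\sigma_*(m)$. Conditions (b) and (c) imply

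$$\sigma_-(r)\le\sigma_*(m(r))\le\sigma_+(r),\qquad|\ln(\sigma_*/\sigma_0)|\le\tau.\tag{11}$$

Suppose that one surface of constant $\sigma$ reaches both $r_1$ and $r_2=r_1+3\ell$, so that $\sigma_-(r_1)\le\sigma_+(r_2)$. Applying Equation (10) to the first and last thirds of the interval, and using Equation (11), we see that $\sigma_*$ falls by at most $C\alpha r_2/\ell$ across the middle third. However, $\sigma_0$ falls by at least $c\ell r_2$ there. Hence $c\ell r_2\le C\alpha r_2/\ell+C\tau$, and since $r_2\ge\ell$ we obtain $\ell^2\le C\epsilon$.

Each isentropic surface therefore lies in a shell of thickness $O(\epsilon^{1/2})$, and

$$\sigma/\sigma_0(m)-1=O(\epsilon^{1/2}).\tag{12}$$

Used element by element, this estimate would limit the output only at order $\epsilon^{1/2}$. To do better, we consider

$$D(r)=\int_{r'<r}\frac{dm}{\sigma}-\int_0^{m(r)}\frac{dm'}{\sigma_*(m')}.\tag{13}$$

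The second term is the least value of $\int dm/\sigma$ over all sets of mass $m$, so $D\ge0$.

For any constant $\sigma_c$, we may subtract $1/\sigma_c$ from both integrands. The second integral is then no less than the integral over the set $\sigma>\sigma_c$. It follows that $D$ is at most the integral of $|1/\sigma-1/\sigma_c|\,dm$ over the region between the sphere and the surface $\sigma=\sigma_c$. If that surface has radius $r_c(\mathbf n)$, then

$$D\le\oint d\Omega\int_{r_c(\mathbf n)}^{r}p^{3/5}\,\frac{\sigma_c-\sigma}{\sigma_c}\,r'^2dr'.\tag{14}$$

For $r\gg\epsilon^{1/2}$ this region is thin, so that to leading order

$$D\le\frac{4\pi r^2\bar p^{3/5}}{\sigma_cg}\langle I\rangle,\qquad I(\mathbf n)=\int_{r_c(\mathbf n)}^r(\sigma_c-\sigma_{\mathbf n})g\,dr'\ge0.\tag{15}$$

We choose $\sigma_c$ to be the median of $\sigma$ on the sphere. Let $\mathbf n'$ be the direction nearest to $\mathbf n$ for which $\sigma(r,\mathbf n')=\sigma_c$, at angular distance $\vartheta(\mathbf n)$. By (b), replacing $\sigma_c$ with $\sigma_{\mathbf n'}$ in $I$ can only increase it, whether $r_c$ is less than or greater than $r$. Equation (9) then gives $I\le2\alpha\sigma_cgr\,\vartheta$, its last term being of higher order.

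The sets $\sigma\ge\sigma_c$ and $\sigma\le\sigma_c$ each cover at least half of the sphere. By the isoperimetric inequality (Lévy, 1951), the fraction of a sphere lying farther than an angle $x\le\pi/2$ from such a set is at most $(1-\sin x)/2$. Hence

$$\langle\vartheta\rangle\le\int_0^{\pi/2}(1-\sin x)\,dx=\frac{\pi}{2}-1,$$

and Equation (15) becomes

$$0\le D\le3(\pi-2)\,\alpha\,V\bar p^{3/5}.\tag{16}$$

In the burning region, $\alpha$ may be replaced by $\alpha_c$.

Near the center we choose instead $\sigma_c=\sigma_+(r)$, so that $r_c\le r$. Equation (9) gives $I\le C\alpha r^2$, and $r'^2/g\le Cr$ in Equation (14), so $D\le C\alpha r^3$. Thus Equation (16) holds there also with a different constant. That region shrinks with $\epsilon$, and does not affect the integrals below at leading order.

## 5. The Mean Pressure

Define $u(m)=\ln(\bar p/p_0)$ and $\zeta(m)=\ln(r/r_0)$. We average the radial component of Equation (6) and integrate inward:

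$$\bar p(m)=\bar p(M)+\int_m^M(1+\delta_1)\,e^{-4\zeta}\,|dp_0|,\qquad|\delta_1|\le\alpha.\tag{17}$$

The mean angular distance from a point to the rest of a sphere is $\pi/2$. The horizontal components of Equations (6) and (8) therefore give, to leading order,

$$|\ln(p/\bar p)|\le\frac\pi2\alpha\Lambda,\qquad|\psi-\langle\psi\rangle|\le\frac\pi2\alpha\,\sigma_0gr.\tag{18}$$

In particular, $\langle p^{3/5}\rangle=\bar p^{3/5}[1+O(\alpha^2)]$. Since $\rho/\sigma=p^{3/5}$, the differential of Equation (13) is $\bar p^{3/5}dV=dm/\sigma_*+dD$. On integrating, we obtain

$$V(1-\delta_2)=\int_0^m\frac{\sigma_0}{\sigma_*}\,e^{-3u/5}\,dV_0,\qquad\delta_2=\frac1V\int\bar p^{-3/5}dD.\tag{19}$$

Let $z=D/(V\bar p^{3/5})$. Integration by parts gives

$$\delta_2=z-\frac{1}{5V}\int z\Lambda\,dV.\tag{20}$$

Both terms on the right are non-negative before subtraction, and both are $O(\alpha)$.

Let $U$ be the maximum of $|u|$. Equation (19) shows that $3|\zeta|\le\tfrac35U+\tau+|\delta_2|$. Equation (17) expresses $e^{u}$ as a weighted mean of $e^{u(M)}$ and $(1+\delta_1)e^{-4\zeta}$. Hence, without assuming that $U$ is small,

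$$U\le\max\left\{\eta,\ \tfrac45U+\tfrac43\left(\tau+\max|\delta_2|\right)+\alpha\right\}.\tag{21}$$

The factor 4/5 is less than unity because the adiabatic index exceeds the classical stability threshold of 4/3. It follows that $U=O(\epsilon)$, so we may use the reference values in Equation (7). Equations (16) and (20) then give $|\delta_2|\le\tfrac{7.5}{5}\times3(\pi-2)\alpha<5.14\alpha$, and

$$U\le\max(\eta,\ 40\alpha+7\tau).\tag{22}$$

This bound includes the response of the Sun's own gravity.

## 6. The Neutrino Output

Let $w_0$ be the value that $w$ would have if the element, with its own composition, were held at $p_0(\mu)$ and $\sigma_0(\mu)$. We neglect the evolutionary drift of long-lived nuclei. Then $N_0=\int w_0\,dm$ is constant in time, although $w_0$ may differ greatly between elements on the same level.

Write $\Delta=\ln[p/p_0(\mu)]$. Within an element, $\rho=\sigma p^{3/5}$ and $T\propto p^{2/5}/\sigma$. A rate proportional to $\rho T^\beta$ therefore changes with pressure by

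$$w-w_0=w_0\kappa\Delta,\qquad\kappa=\tfrac15(3+2\beta)\,[1+O(\Delta)].\tag{23}$$

We define $\kappa$ as the slope of the secant, so that terms of order $\Delta^2$ are retained. The density dependence of $P_{\rm ad}$ lowers $\kappa$ slightly. The change in $\sigma$ adds at most $3\bar\kappa\tau N_0$ to the output, where $\bar\kappa$ is the mean of $\kappa$ weighted by capture rate. We return below to the delay introduced by ⁷Be.

We divide $\Delta$ into three parts:

$$\Delta=u+\ln(p/\bar p)-Y/\tilde s,\qquad Y=\frac{\sigma_0(\mu)}{\sigma_0(m)}-1.\tag{24}$$

The last part is $\ln[p_0(m)/p_0(\mu)]$. This defines a secant slope $\tilde s$, which equals $s$ to leading order. Equations (18) and (22) bound the first two parts. The third contributes

$$-\int fY\,dV,\qquad f=\rho w_0\kappa/\tilde s\ge0,\qquad\int f\,dV\le\frac{\bar\kappa N_0}{0.15}.\tag{25}$$

The angular average cannot remove this term, since $f$ may be correlated with $Y$. However, $Y$ can be expressed in terms of radial derivatives of quantities of order $\alpha$. By (c) and Equation (11), $Y$ differs from $\sigma/\sigma_*-1$ by at most $2\tau$. From Equations (8) and (13),

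$$\sigma-\langle\sigma\rangle=\frac{-\partial_r(\psi-\langle\psi\rangle)+\sigma a_r-\langle\sigma a_r\rangle}{g},\qquad\frac{dD}{dr}=4\pi r^2\left\langle p^{3/5}\left(1-\frac{\sigma}{\sigma_*}\right)\right\rangle.$$

We combine these relations, using Equations (12) and (18) to discard terms of order $\epsilon^{3/2}$:

$$Y=-\frac{\partial_r(\psi-\langle\psi\rangle)}{g\sigma_0}-\frac{dD/dr}{4\pi r^2\bar p^{3/5}}+\delta_3,\qquad|\delta_3|\le2\alpha_c+2\tau.\tag{26}$$

We now integrate by parts along each radius. The boundary terms vanish at the center and beyond the burning region, so that

$$\int fY\,dV=\oint d\Omega\int\left[(\psi-\langle\psi\rangle)\,\partial_r\!\left(\frac{fr^2}{g\sigma_0}\right)+\frac{D}{4\pi}\,\partial_r\!\left(\frac{f}{\bar p^{3/5}}\right)\right]dr+\int f\delta_3\,dV.\tag{27}$$

No angular derivative of $f$ appears. We therefore need only a bound $W$ on its radial roughness,

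$$\int r\,|\partial_rf|\,dV\le W\int f\,dV,\tag{28}$$

where jumps are counted, and neither integral is concentrated at $r=O(\epsilon^{1/2})$. If $f$ decreases outward, we may take $W=3$, whatever its dependence on latitude and longitude.

Equations (7), (16), and (18) now give

$$\frac{\left|\int fY\,dV\right|}{\int f\,dV}\le\left[\frac\pi2(W+4)+(\pi-2)(W+2.7)+2\right]\alpha_c+2\tau.\tag{29}$$

We multiply by the bound in Equation (25), and add the contributions of $u$, $\ln(p/\bar p)$, and heating. On rounding the coefficients upward, we obtain our principal result:

$$\boxed{\ \left|\frac{N}{N_0}-1\right|\le\bar\kappa\left[\max(\eta,\,40\alpha+7\tau)+(19W+83)\,\alpha_c+17\tau\right]+o(\epsilon).\ }\tag{30}$$

It remains to include ⁷Be, which lives for a few months. Let $y$ be its abundance in an element relative to the equilibrium value at $\Delta=0$. Then $dy/dt=\lambda(F-By)$, where the production and electron-capture factors $F(\Delta)$ and $B(\Delta)$ equal unity at $\Delta=0$. Hence

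$$y-1=\int_{-\infty}^t\lambda\,(F-B)_{t'}\exp\left(-\int_{t'}^t\lambda B\,dt''\right)dt'.\tag{31}$$

Since $F-B$ is a positive multiple of $\Delta$, the change in $w$ is a positively weighted sum of terms of the form (23), evaluated at present and past times. The above argument applies to each term. Equation (30) is therefore unchanged, provided that both sides of Equation (28) are summed over reactions and past times.

The total coefficient for ⁷Be neutrinos is that of ³He + ⁴He, namely $\kappa\approx7.4$ ($\beta\approx17$). For ⁸B we add the coefficient for proton capture and subtract that for electron capture, obtaining $7.4+5.8-0.4\approx13$. For pp neutrinos $\beta\approx4$ to 5, and for CNO neutrinos $\beta\approx20$. The rounded values in Table 1 give $\bar\kappa\le5.5$.

The order of Equation (30) cannot be improved. The force $\mathbf a=\pm\alpha g\hat{\mathbf r}$, with $\eta=5\alpha$, admits a homologous solution of Equations (17) and (19) with $|u|=5\alpha$. This changes the output by a fraction $5\bar\kappa\alpha$.

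## 7. Application to GALLEX Data

We adopt the parameters in Table 2, for the following reasons.

The centrifugal acceleration $\Omega^2r$ is $8\times10^{-7}g$ at $0.3R_\odot$ and $4\times10^{-6}g$ at $0.6R_\odot$. A large-scale flow of speed $v$ that varies on the time scale of rotation has an acceleration of up to about $4\Omega v$. Our values of $\alpha$ and $\alpha_c$ therefore correspond to $v\approx0.05\,\Omega r$, or 30 and 60 m s⁻¹ at those radii. The r-modes seen at the surface have speeds of order 1 m s⁻¹ (Löptien et al., 2018).

Six years of nuclear heating at the standard central rate, with no cooling, would change $\ln\sigma$ by $8\times10^{-7}$, which is less than $\tau$. The confining pressure is the weight of the overlying layers per unit area, and varies as $r^{-4}$. Our value of $\eta$ thus corresponds to a change of 7 km in the solar radius. The seismic radius changes by 1 to 2 km over the solar cycle (Kosovichev and Rozelot, 2018). We take $W$ and $Z$ to be about three and five times their values for smooth profiles.

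Equations (30) and (5) then give

$$|N/N_0-1|\le7\times10^{-4},\qquad d\le(2.8+1.3+0.7)\times10^{-3}<0.5\%.\tag{32}$$

These limits hold at every instant, so they cover rotation, its sidebands, r-modes, and transient or drifting signals alike. Increasing $\alpha$, $\alpha_c$, $\tau$, and $\eta$ tenfold raises the limit on $d$ only to 1.1%.

The limit on $d$ is within a factor of two of the best that our conditions allow. If $f$ is uniform in a narrow cone in the ecliptic plane between 0.24 and $0.30R_\odot$, then $W=9.3$, and rotation produces a depth of 0.25% through the change in distance alone.

To compare with GALLEX, we treat the run errors as independent and normal, with the standard deviations listed by Sturrock (2008a). These are 75.5, 37.2, 58.6, and 71.2 SNU for groups of 15, 24, 14, and 12 runs. Their inverse squares sum to $(6.15\ {\rm SNU})^{-2}$.

Each run measures a weighted time average, so a modulation of depth $d$ shifts it by at most $77.5d$ SNU, where 77.5 SNU is the GALLEX mean (Hampel et al., 1999). In units of the errors, the vector of shifts has length

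$$\chi\le77.5\,d/6.15=12.6\,d.\tag{33}$$

The likelihood power $S$ is half the squared length of a two-dimensional projection of the scaled data. Hence the modulation changes $\sqrt{2S}$ by at most $\chi$, and the expected power is at most $1+\chi^2/2$.

An expected power of 5.47 requires $d\ge24\%$, and an expected power of 7.98 requires $d\ge29\%$, whatever the waveform. Equation (32) gives $\chi\le0.063$, which raises the expected power by at most 0.002. Removing any permitted modulation from the data would leave the two peaks with powers of at least 5.26 and 7.73.

We may also ask which member of the alias pair is present. Two permitted signals are separated by at most $2\chi$. With equal prior probabilities, the best possible test chooses correctly with probability at most $\Phi(\chi)<0.53$, where $\Phi$ is the normal distribution function. This applies to time-frequency displays as to any other procedure.

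## 8. Discussion

Under the conditions we have stated, asymmetric and variable burning falls short of the GALLEX peaks by a factor of about fifty. Asymmetry has little effect because the survival probability is nearly independent of direction. Variability has little effect because, in a stable stratification subject to weak forces, upward and downward displacements must nearly cancel along each radius. The peak at 11.87 yr⁻¹ therefore gives no information about the rotation of the core, whether it is read as a first or a second sideband.

The limit of 0.5% is one tenth of the Super-Kamiokande limit and is smaller than the standard error of the Borexino amplitude. It applies to a signal dominated by pp neutrinos, for which the gallium data give no useful constraint at these frequencies. For a small g-mode of a spherical Sun, Hatta et al. (2026) find a far smaller variation. Equation (30) covers the cases that their calculation leaves out: strongly asymmetric composition, nonlinear flow, and the resulting adjustment of the mean structure.

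Our limit is theoretical and is derived to leading order in $\epsilon$. The entries in Table 2 are assumptions, since motions in the core have not been measured. They admit large-scale magnetic fields of about 0.2 MG at $0.3R_\odot$. Fields of several MG have not been excluded (Friedland and Gruzinov, 2004), and would require larger values of $\alpha$ and $\alpha_c$. If we scale these two parameters together, Equation (30) reaches 24% only for forces of roughly one hundred times the centrifugal force.

The limit does not apply to an overturning core, such as one containing buoyant thermonuclear runaways (Grandpierre, 1998). Nor does it cover density fluctuations on the scale of the neutrino oscillation length (Balantekin and Yüksel, 2003), or new neutrino physics. A solar interpretation of the GALLEX peaks would have to depart from our conditions in some such way. Otherwise, the peaks should be attributed to counting statistics or to the experiment, in agreement with Pandola (2004).

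## References

Abdurashitov, J.N., et al.: 2009, *Phys. Rev. C* **80**, 015807.

Abe, K., et al.: 2024, *Phys. Rev. Lett.* **132**, 241803 (arXiv:2311.01159).

Appel, S., et al.: 2023, *Astropart. Phys.* **145**, 102778 (arXiv:2204.07029).

Bahcall, J.N., and Kumar, P.: 1993, *Astrophys. J.* **409**, L73.

Bahcall, J.N., Pinsonneault, M.H., and Basu, S.: 2001, *Astrophys. J.* **555**, 990.

Balantekin, A.B., and Volpe, C.: 2005, *Phys. Rev. D* **72**, 033008.

Balantekin, A.B., and Yüksel, H.: 2003, arXiv:hep-ph/0303169.

de Holanda, P.C., Liao, W., and Smirnov, A.Yu.: 2004, arXiv:hep-ph/0404042.

Friedland, A., and Gruzinov, A.: 2004, *Astrophys. J.* **601**, 570.

Grandpierre, A.: 1998, arXiv:hep-ph/9810285.

Hampel, W., et al.: 1999, *Phys. Lett. B* **447**, 127.

Hatta, Y., Nakano, Y., Sugama, S., Kunitomo, M., Ito, H., and Sekii, T.: 2026, arXiv:2604.06535.

Kim, C.W., Sze, W.K., and Nussinov, S.: 1987, *Phys. Rev. D* **35**, 4014.

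Kippenhahn, R., and Thomas, H.-C.: 1970, in A. Slettebak (ed.), *Stellar Rotation*, Reidel, Dordrecht, p. 20.

Kosovichev, A., and Rozelot, J.-P.: 2018, arXiv:1805.09385.

Lévy, P.: 1951, *Problèmes concrets d'analyse fonctionnelle*, Gauthier-Villars, Paris.

Lopes, I., and Turck-Chièze, S.: 2014, *Astrophys. J.* **792**, L35.

Löptien, B., et al.: 2018, *Nature Astron.* **2**, 568.

Lorenz, E.N.: 1955, *Tellus* **7**, 157.

Pandola, L.: 2004, arXiv:hep-ph/0406248.

Sturrock, P.A.: 2008a, arXiv:0802.3370.

Sturrock, P.A.: 2008b, arXiv:0810.2755.

Sturrock, P.A.: 2009, *Solar Phys.* **254**, 227 (arXiv:0805.3686).

TABLE 1

Gallium Capture Rates (Abdurashitov et al., 2009) and Adopted Pressure Exponents

| Source | Rate (SNU) | κ |
|---|---|---|
| pp and pep | 40.8 | 3 |
| ⁷Be | 18.7 | 8 |
| CNO | 2.2 | 9 |
| ⁸B | 4.6 | 14 |

TABLE 2

Adopted Parameters

| Parameter | Quantity bounded | Value |
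|---|---|---|
| $\alpha$ | Disturbing force relative to gravity, $r\le0.6R_\odot$ | $10^{-6}$ |
| $\alpha_c$ | The same, $r\le0.3R_\odot$ | $2\times10^{-7}$ |
| $\tau$ | Fractional change in σ of an element | $10^{-6}$ |
| $\eta$ | Fractional change in confining pressure | $4\times10^{-5}$ |
| $W$ | Radial roughness of $f$ | 10 |
| $Z$ | Roughness of the electron density along a path | 5 |
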